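# The fundamental groups of subsets of two-dimensional polyhedra and CAT(0) spaces inject into their first shape groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be a two-dimensional polyhedron or a complete two-dimensional space of nonpositive curvature. We prove that $\pi_1(X,x_0)$ injects into the first shape group of $X$ for every subset $X\subseteq Y$. In the nonpositively curved case, $X$ is also aspherical. Injectivity fails for subsets of two-dimensional ANRs: we construct a counterexample inside a compact ANR that is polyhedral away from one point.

## 1 Introduction

A loop in a locally complicated space can contract in every polyhedral approximation of the space without contracting in the space itself. Such loops form the kernel of the natural homomorphism $\varphi:\pi_1(X,x_0)\to\check\pi_1(X,x_0)$. This kernel is trivial for one-dimensional compacta [CF, EK]. Fischer and Zastrow proved that it is trivial for every subset of a closed surface [FZ, Theorem 5]. It can be nontrivial for Peano continua in $\mathbb R^3$ [FZ, Example 3], [CMRZZ].

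This article asks which two-dimensional ambient spaces can replace the surface. Our main result, Theorem 5, shows that every two-dimensional polyhedron can, and so can every complete two-dimensional space of nonpositive curvature. No assumption is made on the subset, and the ambient space need not be locally compact. The first case contains the theorem of Fischer and Zastrow. The second contains the theorem on one-dimensional metric compacta, since these embed in products of two dendrites [Bow].

The natural common extension would allow every two-dimensional ANR. Example 3 shows that this is false, even when the ANR has just one non-polyhedral point.

Our method also shows that every subset of a complete two-dimensional space of nonpositive curvature is aspherical (Theorem 7). For planar sets this is due to Cannon, Conner and Zastrow [CCZ]. The general statement was conjectured by Lytchak and Stadler [LS], who proved its analogue for Lipschitz homotopy groups; see [Ri] for related earlier work on complexes.

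Several ingredients have precedents. Our pairings of subpaths play the role of the cancellation diagrams in [FZ, Appendix]. Sliding points along geodesics replaces the collapsing of vertical segments used for planar continua in [CC]. Lemma 10 is a cohomological form of the geodesic extension property for supports of cycles [BKS, LS]. Lemma 4 is a variant of a theorem of Adiprasito and Funar on arborescent complexes (see [AF]).

Section 2 fixes terminology. Section 3 contains the main theorem and the counterexample. The proofs there rely on a result about compact subsets of CAT(0) spaces, Theorem 16, which is established in Section 4. Asphericity is proved in the appendix.

## 2 The first shape homotopy group

The group $\check\pi_1(X,x_0)$ is the inverse limit of the fundamental groups of the pointed nerves of the normal open covers of $X$. The canonical maps to these nerves induce $\varphi$. This homomorphism is natural in $X$, and it is an isomorphism for polyhedra and for metric ANRs [MS].

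A *polyhedron* is the realization of any simplicial complex, with the weak topology. We call a space *two-dimensional* if its compact subsets have covering dimension at most 2. Under an upper curvature bound, this agrees with the other usual definitions [Kl, Ly].

A *space of nonpositive curvature* is a complete connected length space that is locally CAT(0). Its universal cover is a complete CAT(0) space [BH, II.4.1], and is two-dimensional if the space is.

**Remark 1.** Let $Y$ be a polyhedron or a space of nonpositive curvature. Its open subsets are polyhedra or ANRs, respectively [Kr, Theorem 3.2]. By naturality, if $X\subseteq Y$ and $\varphi([\alpha])=1\in\check\pi_1(X,x_0)$, then $\alpha$ is null-homotopic in every open subset of $Y$ containing $X$.

In a CAT(0) space, $[x,y]$ denotes the geodesic segment. For a compact set $A$ we put $C_p(A)=\bigcup_{a\in A}[p,a]$. This set is compact, and it is contractible if $A\ne\emptyset$.

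## 3 The main theorem

We begin with the simply connected case.

**Theorem 2.** *Let $Y$ be a complete two-dimensional CAT(0) space, $X\subseteq Y$ and $p\in Y$. Let $\alpha$ be a loop in $X$ with image $A$. If $\alpha$ is null-homotopic in $Y\setminus F$ for every finite set $F\subseteq Y\setminus X$, then $\alpha$ is null-homotopic in $X\cap C_p(A)$.*

Before the proof, we show that local contractibility of the ambient space is not enough for shape injectivity. The loop in the example is modelled on that of Griffiths [Gr].

**Example 3.** *There are a compact two-dimensional ANR $Y\simeq S^2$, a point $o\in Y$ such that $Y\setminus\{o\}$ is a polyhedron, and a Peano continuum $X\subseteq Y$ for which $\varphi:\pi_1(X,o)\to\check\pi_1(X,o)$ is not injective.*

Take the complex with one vertex $o$, edges $a_n,b_n$ for $n\ge1$, and 2-cells $D$, $B_n$, $R_n$ attached piecewise linearly along
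$$a_1,\qquad b_n,\qquad b_n^{-1}a_nb_na_n^{-2}a_{n+1}^{-1},$$
respectively. Let $T_n$ be the subcomplex formed by $o$ and all $a_m,b_m,B_m,R_m$ with $m\ge n$. Let $Y$ be this complex, topologized as the inverse limit of the finite complexes obtained by collapsing $T_n$. Then $Y$ is a two-dimensional compact metric space, the sets $T_n$ shrink to $o$, and $Y\setminus\{o\}$ is a polyhedron.

Consider the finite complex with cells $o,a_n,b_n,a_{n+1},B_n,R_n$. After collapsing $B_n$, the attaching map of $R_n$ is homotopic to $a_n^{-1}a_{n+1}^{-1}$. Hence this complex strongly deformation retracts onto the circle $a_{n+1}$, and so $T_n$ strongly deformation retracts onto $T_{n+1}$. Performing these deformations in succession contracts $T_n$ to $o$.

Since $Y$ arises from $T_n$ by attaching finitely many cells, $T_n$ has arbitrarily close neighborhoods that deformation retract onto it. Thus $Y$ is locally contractible. Being compact and finite-dimensional, it is an ANR [Bor, Chapter V]. Also $Y\simeq Y/T_1=S^2$.

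Let $X$ be $Y$ with the open cells $B_n$ removed. This is a Peano continuum. Let $\alpha$ be the infinite concatenation $a_1a_2a_3\cdots$. In $\pi_1(X,o)$ we have $a_1=1$ and $a_{n+1}=b_n^{-1}a_nb_na_n^{-2}$, so every $a_n$ is trivial. Therefore $\alpha$ is homotopic to each of the arbitrarily small loops $a_na_{n+1}\cdots$, and $\varphi([\alpha])=1$.

Suppose that $[\alpha]=1$. Let $Z$ be $X$ with the open cell $D$ removed. By van Kampen's theorem, $\alpha$ is a product of some number $k$ of conjugates of $a_1^{\pm1}$ in $\pi_1(Z,o)$. Collapsing $Z\cap T_{n+1}$ shows that $a_1\cdots a_n$ is such a product in
$$G_n=\langle a_1,\dots,a_{n+1},b_1,\dots,b_n\mid a_{m+1}=b_m^{-1}a_mb_ma_m^{-2}\ (m\le n),\ a_{n+1}=1\rangle .$$
Put $t_n=2$ and $x_m=\prod_{j<m}(t_j-2)$. Then $G_n$ acts on $\mathbb Q[t_1^{\pm1},\dots,t_{n-1}^{\pm1}]$ by
$$a_m(u)=u+x_m,\qquad b_m(u)=t_m^{-1}u .$$
Every conjugate of $a_1^{\pm1}$ acts as translation by a rational multiple of a monomial. On the other hand, $a_1\cdots a_n$ translates by $x_1+\dots+x_n$, in which $2^{n-2}$ distinct monomials involve $t_{n-1}$. Thus $k\ge 2^{n-2}$ for all $n\ge2$, a contradiction.

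*Proof of Theorem 2.* Call a compact set $P\supseteq A$ a *carrier* of $\alpha$ if $\alpha$ is null-homotopic in every neighborhood of $P$. By Theorem 16(i), it suffices to find a carrier inside $X\cap C_p(A)$.

The intersection of a chain of carriers is a carrier, so every carrier contains a minimal one. By Theorem 16(ii), a minimal carrier $P$ has the following property.

$(*)$ For all $x\in P$ and $z\in Y$, there is an $a\in A$ with $x\in[z,a]$ and $[x,a]\subseteq P$.

In particular, $P\subseteq C_p(A)$.

We *claim* that for each $y\notin A$ there is an $\eta_y\in(0,d(y,A))$ such that every minimal carrier avoiding $y$ also avoids the open ball $B(y,\eta_y)$.

Write $a'(s)$ for the point of $[y,a']$ at distance $s$ from $y$. The pairs $(a,a')\in A\times A$ with $\angle_y(a,a')\le\pi/3$ form a compact set [BH, II.3.3]. For each such pair, the first variation formula [BH, II.3.6] gives
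$$d(a,a'(s))<d(a,y)\tag{1}$$
for some $s>0$. By convexity, (1) persists for smaller positive $s$. By compactness, there is an $s_0\in(0,d(y,A))$ such that (1) holds for all these pairs and all $s\in(0,s_0]$. Put $\eta_y=s_0/2$.

Let $P$ be a minimal carrier, let $x\in P$ be a point nearest to $y$, and suppose that $\rho=d(x,y)$ lies in $(0,\eta_y)$. By $(*)$, we have $x\in[y,a]$ for some $a\in A$. Applying $(*)$ with $z=a$, we can prolong $[a,x]$ beyond $x$, inside $P$, until it reaches $A$. Since $d(x,A)>\rho$, the prolongation contains a point $x'$ with $d(x,x')=\rho$. Then
$$d(a,x')=d(a,y),\qquad \rho\le d(y,x')\le2\rho<s_0 .$$
By $(*)$ once more, $x'\in[y,a']$ for some $a'\in A$. The side $[x,x']$ is a shortest side of the triangle $yxx'$, so angle comparison gives $\angle_y(a,a')\le\pi/3$. This contradicts (1) and proves the claim.

Now put
$$P^*=C_p(A)\setminus\bigcup_{y\notin X}B(y,\eta_y).$$
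This is a compact subset of $X$ containing $A$. Given an open set $V\supseteq P^*$, finitely many of the balls cover $C_p(A)\setminus V$. Let $F$ be the set of their centers. The image of a null-homotopy of $\alpha$ in $Y\setminus F$ contains a minimal carrier. That carrier lies in $C_p(A)$ and avoids the chosen balls, so it lies in $V$. Hence $\alpha$ is null-homotopic in $V$, and $P^*$ is a carrier. ∎

An *expansion* of a simplicial complex is obtained by attaching any number of triangles, each along two of its edges, the third edges being new and pairwise distinct. An expansion does not change the homotopy type.

**Lemma 4.** *Let $N$ be a simply connected simplicial complex which is the union of subcomplexes $N_0\subseteq N_1\subseteq\cdots$, where $N_0$ is a graph and each $N_k$ is an expansion of $N_{k-1}$. Then $N$ can be subdivided topologically into a CAT(0) square complex.*

*Proof.* Suppose $N_{k-1}$ has been subdivided. Each new triangle is attached along an embedded edge path. Place one square on every edge of this path. At each interior vertex of the path, join the two neighboring squares by a fan of two further squares. The result is a disk, which we use as the subdivision of the triangle.

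At an interior vertex of the path, the link gains an arc of length four. At an endpoint it gains a dangling edge. The links of the new vertices are arcs. Hence no link ever contains a cycle of length less than four, and the link condition applies [BH, II.5]. ∎

The resulting metric is complete [BH, I.7.19] and two-dimensional. Its topology is coarser than the weak topology, but has the same homotopy type and agrees with it on finite subcomplexes. We will also use that every finite subcomplex of a CAT(0) cube complex lies in a finite convex subcomplex [Ha, §2].

**Theorem 5.** *Let $Y$ be a two-dimensional polyhedron or a two-dimensional space of nonpositive curvature, and let $X\subseteq Y$ be any subset. A loop in $X$ is null-homotopic in $X$ provided it is null-homotopic in $Y\setminus F$ for every closed discrete subset $F$ of $Y$ disjoint from $X$. Consequently, $\varphi:\pi_1(X,x_0)\to\check\pi_1(X,x_0)$ is injective for every $x_0\in X$.*

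*Proof.* The last assertion follows from the first by Remark 1. Let $\alpha$ be a loop satisfying the hypothesis.

Suppose first that $Y$ has nonpositive curvature. Then $\alpha$ lifts to a loop $\tilde\alpha$ in the universal cover $\tilde Y$. Let $\tilde X$ be the preimage of $X$. Given a finite subset of $\tilde Y\setminus\tilde X$, we can lift a null-homotopy of $\alpha$ that avoids its projection. By Theorem 2, $\tilde\alpha$ is null-homotopic in $\tilde X$, so $\alpha$ is null-homotopic in $X$.

Now let $Y$ be a triangulated polyhedron, and let $L$ be the union of the closed triangles contained in $X$. After a homotopy within $X$, we may assume that $\alpha$ avoids the open triangles of $L$. Choose a point outside $X$ in every open simplex that has one. These points form a closed discrete set $F$ that meets every closed triangle not contained in $L$.

Subdivide so that the points of $F$ are vertices whose closed stars are pairwise disjoint and disjoint from $L$. Delete from each star the concentric open star of half its size. Call the remainder $M$, and triangulate it compatibly with the original simplices. Radial compression identifies $Y\setminus F$ with an open subset of $M$, fixing $L$, and the inclusion is a homotopy equivalence. From now on we regard $X$ as a subset of $M$ in this way.

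Let $\sigma$ be an original triangle not contained in $L$. Then $\sigma\cap M$ is a connected triangulated surface having a boundary edge that runs through the interior of $\sigma$. Choose a spanning tree of its dual graph, rooted at the triangle containing that edge. Assign that edge to the root, and assign to every other triangle the edge it shares with its parent.

Delete all these open triangles and their assigned open edges, for all $\sigma$. What remains is a complex $M_0$ which is the union of $L$ and a graph. Restoring children before parents recovers $M$ from $M_0$ by a sequence of expansions. Consequently:

$(**)$ The fundamental group of each component of $Y\setminus F$ is the free product of a free group and the fundamental groups of the components of $L$ that it contains.

Let $\tilde M$ be the universal cover of the component of $M$ containing $\alpha$. Let $\tilde L$ and $\tilde X$ be the preimages of $L$ and $X$, and let $\tilde\alpha$ be a lift of $\alpha$, which is a loop. By $(**)$, each component $\Lambda$ of $\tilde L$ is simply connected.

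Form a complex $N$ from $\tilde M$ by replacing each $\Lambda$ with the cone on its 1-skeleton. There are maps $g:N\to\tilde M$ and $h:\tilde M\to N$ that fix the common subcomplex, such that $g$ sends each cone into the corresponding $\Lambda$ and $h$ sends $\Lambda$ into its cone. Every loop in $N$ can be pushed into the common subcomplex, so $h$ shows that $N$ is simply connected.

The cone on a graph is an expansion of the cone on its vertices. Therefore $N$ arises from a graph by a sequence of expansions, and we give it the CAT(0) metric of Lemma 4.

Let $X'\subseteq N$ be the union of $\tilde X\setminus\tilde L$ and all the cones. It contains $\tilde\alpha$, and $g(X')\subseteq\tilde X$. A finite set $F'\subseteq N\setminus X'$ is also a subset of $\tilde M\setminus\tilde X$. By hypothesis, $\alpha$ has a null-homotopy in $Y\setminus F$ avoiding the projection of $F'$. Lifting it and applying $h$ contracts $\tilde\alpha$ in $N\setminus F'$.

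Apply Theorem 2 with $p$ on $\tilde\alpha$. It gives a null-homotopy of $\tilde\alpha$ in $X'$ that lies in a finite convex subcomplex, and hence is continuous in the weak topology. Composing with $g$ and the covering projection contracts $\alpha$ in $X$. ∎

By [FZ, Proposition 8], all these subsets are homotopically Hausdorff. The continuum of Example 3 is not. The algebraic conclusions of [FZ, Corollary 7] extend as follows.

**Corollary 6.** *Let $X$ be a subset of a two-dimensional polyhedron, and let $L$ be the union of the closed triangles contained in $X$. If every component of $L$ has free fundamental group, then $\pi_1(X,x_0)$ embeds in an inverse limit of free groups. It is therefore locally free, fully residually free and residually finite.*

*Proof.* Statement $(**)$ holds for every closed discrete set in $Y\setminus X$ containing the set $F$ chosen above. These sets are directed by inclusion, and Theorem 5 embeds $\pi_1(X,x_0)$ in the limit of the free fundamental groups of their complements. The residual properties follow.

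The images of a finitely generated subgroup are free of bounded rank and are joined by epimorphisms. Once the rank is maximal, these epimorphisms are isomorphisms, so the subgroup is free. ∎

In the nonpositively curved case, the higher homotopy groups inject into their shape groups as well, because they vanish.

**Theorem 7.** *If $X$ is any subset of a two-dimensional space of nonpositive curvature, then $\pi_n(X,x_0)=0$ for all $n\ge2$ and $x_0\in X$.*

The proof is given in the appendix.

**Remark 8.** Example 3 is not contractible, and we do not know whether shape injectivity holds for all subsets of two-dimensional absolute retracts. We also leave open the case of a general two-dimensional space with a positive upper curvature bound.

## 4 Some special properties of two-dimensional CAT(0) spaces

Throughout this section, $Y$ is a complete two-dimensional CAT(0) space and $p\in Y$. For $\rho\ge0$, let $r_\rho$ be the radial retraction onto the closed ball $\bar B(p,\rho)$. It is 1-Lipschitz. We use Čech cohomology with integer coefficients.

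**Lemma 9.** *If $A,E\subseteq Y$ are compact, then $\check H^2(A,A\cap C_p(E))=0$.*

*Proof.* For every compact $K\subseteq Y$, the exact sequence
$$0=\check H^2(C_p(K))\to\check H^2(K)\to\check H^3(C_p(K),K)=0$$
gives $\check H^2(K)=0$. Put $C=C_p(E)$. By excision, the group in question is $\check H^2(A\cup C,C)$. This lies between $\check H^1(C)=0$ and $\check H^2(A\cup C)=0$ in the sequence of the pair. ∎

Let $q:\tilde V\to V$ be a covering of an open set $V\subseteq Y$, and let $\Gamma\subseteq Z$ be compact subsets of $\tilde V$. Choose $\eta>0$ so that $V$ contains the open $2\eta$-neighborhood of $q(Z)$, and let $U$ be the closed $\eta$-neighborhood of $q(Z)$.

For compact $A\subseteq\Gamma$, let $W(A)$ be the union of the lifts, starting at points $x\in A$, of those initial segments of $[q(x),p]$ that lie in $U$. This is a compact set containing $A$.

**Lemma 10.** *The restriction $\check H^2(Z,\Gamma)\to\check H^2(Z\cap W(\Gamma),\Gamma)$ is injective. In particular, taking $\Gamma=\emptyset$, we have $\check H^2(Z)=0$.*

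*Proof.* Let $u\ne0$ be a class. By continuity of Čech cohomology and Zorn's lemma, there is a minimal compact set $Z'$ with $\Gamma\subseteq Z'\subseteq Z$ on which $u$ is nonzero. We show that $Z'\subseteq W(\Gamma)$.

Let $z\in Z'$. The ball $\bar B(q(z),\eta)$ lifts to a neighborhood $B$ of $z$, and we identify the two. Let $B^\circ$ be the open ball. Put
$$E=Z'\cap B\cap\big((B\setminus B^\circ)\cup\Gamma\big),\qquad Z''=(Z'\setminus B^\circ)\cup\big(Z'\cap B\cap C_p(E)\big).$$
Then $Z''$ is compact and contains $\Gamma$. Excision and Lemma 9 give $\check H^2(Z',Z'')=0$, so $u$ is nonzero on $Z''$. By minimality $Z''=Z'$, and therefore $z\in[p,z']$ for some $z'\in E$.

The segment $[z,z']$ lies in $B$. Either $z'\in\Gamma$, or $z'$ is farther from $p$ than $z$ by exactly $\eta$. In the second case we repeat the argument at $z'$. Since $q(Z)$ is bounded, we reach $\Gamma$ after finitely many steps. The segments obtained lie over a single geodesic from $p$, so $z\in W(\Gamma)$. ∎

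**Definition 11.** Let $P\subseteq Y$ be compact, with a base point. Let $V_n$ be the component of the base point in the open $1/n$-neighborhood of $P$, and let $\tilde V_n$ be its pointed universal cover. Put $\hat P=\varprojlim\tilde V_n$, with projection $q:\hat P\to P$.

Paths and homotopies in $P$ lift uniquely from any given initial lift. A loop lifts to a loop exactly when it is null-homotopic in every neighborhood of $P$.

For $x\in\hat P$, let $b(x)$ be the least $\rho\ge0$ such that $[q(x),r_\rho q(x)]\subseteq P$. For $\rho\ge b(x)$, let $x_\rho$ be the endpoint of the lift of this segment starting at $x$. The set $\{(x,\rho):\rho\ge b(x)\}$ is closed, and $x_\rho$ is continuous on it.

The lifted segment from $x$ to $x_{b(x)}$ is the *descent* of $x$. Write $x\sim y$ if the descents of $x$ and $y$ meet. Descents that meet coincide from then on. Thus $\sim$ is an equivalence relation, and $b$ is constant on its classes. Finally, put $\rho_0=\max_{y\in P}d(p,y)$, so that $x_{\rho_0}=x$ for all $x$.

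**Lemma 12.** *Let $\gamma$ be a loop in $\hat P$, and divide $S^1$ into three consecutive closed arcs $A_1,A_2,A_3$. Then there are $t_i\in A_i$ with $\gamma(t_1)\sim\gamma(t_2)\sim\gamma(t_3)$.*

*Proof.* Let $\gamma_n$ be the projection of $\gamma$ to $\tilde V_n$. Let $\Gamma$ be its image and $Z$ the image of a null-homotopy. Put $W_i=W(\gamma_n(A_i))$.

Suppose that $W_1\cap W_2\cap W_3=\emptyset$. Normalizing three nonnegative functions with zero sets $W_i$, we obtain a map $h$ from $W(\Gamma)=W_1\cup W_2\cup W_3$ to the boundary of a triangle, which sends $W_i$ into the $i$-th side. Then $h\circ\gamma_n$ has degree $\pm1$. So the class of $h|_\Gamma$ in $\check H^1(\Gamma)$ does not extend to $Z$, although it extends to $Z\cap W(\Gamma)$. Its coboundary contradicts Lemma 10.

Hence, for each $n$, there are $t_i^n\in A_i$ and $\rho_n\le\rho_0$ such that the three segments $[q\gamma(t_i^n),r_{\rho_n}q\gamma(t_i^n)]$ lie in $V_n$ and their lifts from $\gamma_n(t_i^n)$ have a common endpoint. The lifts to $\tilde V_m$ then have a common endpoint for every $m\le n$. Pass to a subsequence with $t_i^n\to t_i$ and $\rho_n\to\rho$. The limiting segments lie in $P$, and their lifts have a common endpoint in every $\tilde V_m$. ∎

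A *chain* is a cyclic sequence of at least two paths in $\hat P$, in which the terminal point of each path is equivalent to the initial point of the next.

A *cancellation* of a chain is a subdivision of its paths into finitely many subpaths, possibly constant, together with a pairing $e\leftrightarrow e^*$ of all these subpaths. We require that no two pairs interlace in the cyclic order, and that the initial point of every $e$ is equivalent to the terminal point of $e^*$.

**Lemma 13.** *Every chain $\sigma_1,\dots,\sigma_k$ has a cancellation.*

*Proof.* If $k=2$, pair $\sigma_1$ with $\sigma_2$. If $k\ge3$, close the chain to a loop by inserting descents and reversed descents. Every inserted point is equivalent to the terminal point of the preceding $\sigma_i$. Lemma 12 therefore gives mutually equivalent points on $\sigma_1$, on $\sigma_2$, and on some $\sigma_j$ with $j\ge3$.

Split these three paths at those points, writing $\sigma_i=\sigma_i'\sigma_i''$. We obtain the chains
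$$(\sigma_1'',\sigma_2'),\qquad(\sigma_2'',\dots,\sigma_j'),\qquad(\sigma_j'',\dots,\sigma_1'),$$
with $2$, $j-1$ and $k-j+2$ terms. Each has a cancellation by induction. They occupy consecutive parts of the cyclic order, so their cancellations combine. ∎

**Lemma 14.** *Let $\sigma\tau$ be a loop in $\hat P$, with $\sigma$ parametrized by $[0,1]$. Suppose that $b(x)\le\rho$ for every point $x$ of $\sigma$ that is equivalent to a point of $\tau$. Then $\sigma(0)_\rho$ and $\sigma(1)_\rho$ are joined by a path consisting of points of the form $\sigma(t)_\rho$.*

*Proof.* Call $t$ *low* if $b(\sigma(t))\le\rho$. The low parameters form a closed set containing $0$ and $1$.

Given $\delta>0$, divide $[0,1]$ into intervals shorter than $\delta$, and take a cancellation of the resulting chain. Call a subpath of $\sigma$ *bad* if one of its endpoints is not low. By hypothesis, the partner of a bad subpath also belongs to $\sigma$, and it is bad. Each bad pair spans a block of consecutive subpaths of $\sigma$. Any two blocks are nested or have no subpath in common.

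Traverse $[0,1]$, crossing each maximal block in one step and each remaining subpath in one step. This gives parameters $0=w_0\le\dots\le w_m=1$. All of them are low, by induction, because the two ends of a block are equivalent.

Consider a block from $w_i$ to $w_{i+1}$, spanned by the paired intervals $[w_i,v]$ and $[v',w_{i+1}]$. Then $v$ is not low, and $\sigma(v)\sim\sigma(v')$. Hence
$$\sigma(v)_\ell=\sigma(v')_\ell\quad\text{for some }\ell\in(\rho,\rho_0].\tag{2}$$

Let $G$ be a Hausdorff limit of the sets $\{w_i\}$ along a sequence $\delta\to0$. It consists of low parameters. Every component $(u,u')$ of $[0,1]\setminus G$ is a limit of blocks. Passing to the limit in (2) gives $\sigma(u)_\ell=\sigma(u')_\ell$ for some $\ell\ge\rho$, and hence $\sigma(u)_\rho=\sigma(u')_\rho$. So the continuous map $t\mapsto\sigma(t)_\rho$ on $G$ extends to a path by making it constant on each complementary interval. ∎

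For a loop $\beta$ in $P$, let $P_p(\beta)$ be the union of all initial segments of the geodesics $[\beta(t),p]$ that lie in $P$. This set is compact. Recall that $P$ is a *carrier* of $\beta$ if $\beta$ is null-homotopic in every neighborhood of $P$.

**Proposition 15.** *Let $P$ be a carrier of $\beta$ and let $\epsilon>0$. Then $\beta$ extends to a map from a disk with finitely many holes into $P_p(\beta)$, such that each hole is bounded by a loop of diameter at most $\epsilon$ having $P$ as a carrier.*

*Proof.* Base $P$ at a point of $\beta$, and lift $\beta$ to a loop $\hat\beta$ in $\hat P$. Let $R$ be the union of the descents of its points, so that $q(R)=P_p(\beta)$. We measure diameters after projecting to $Y$. Form $R^+$ by attaching a disk to $R$ along every loop of diameter at most $\epsilon$.

It suffices to show that $\hat\beta$ is null-homotopic in $R^+$. Indeed, $\hat\beta$ is then homotopic in $R$ to a product of conjugates of such loops, and their projections have $P$ as a carrier.

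Put $\delta=\epsilon/6$. By Lemma 13, $\hat\beta$ has a cancellation into subpaths of diameter at most $\delta$. For a path $e$ from $x$ to $x'$, let $\langle e\rangle$ be the reversed descent of $x$, followed by $e$, followed by the descent of $x'$. Then $\hat\beta$ is conjugate to the product of the $\langle e\rangle$. Since the pairs do not interlace, we need only show that each loop $\langle e\rangle\langle e^*\rangle$ is null-homotopic in $R^+$.

Let $e$ run from $x$ to $x'$ and $e^*$ from $y'$ to $y$, so that $x\sim y$ and $x'\sim y'$. By compactness, there is a largest $\ell'\le\rho_0$ such that $u_{\ell'}=v_{\ell'}$ for some point $u$ of $e$ and some point $v$ of $e^*$. Split $e$ at $u$ and $e^*$ at $v$, and treat the two resulting pairs separately. In this way we may assume that $u=x'$ and $v=y'$.

Put $\ell=b(x)=b(y)$. By maximality, $\ell\le\ell'$. Let $c'$ run from $x'$ down to $x'_{\ell'}$ and up to $y'$. Let $c$ run from $y$ down to $y_\ell$ and up to $x$. We must contract the loop $e\,c'e^*c$ in $R^+$.

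First let $\ell'\le\rho\le\rho_0$. A point of $e$ that is equivalent to a point of $c'e^*c$ is equivalent to a point of $e^*$. By maximality, it satisfies $b\le\ell'$. Lemma 14 gives a path $e_\rho$ in $R$ from $x_\rho$ to $x'_\rho$ that projects into $r_\rho q(e)$. Symmetrically, there is a path $e^*_\rho$ from $y'_\rho$ to $y_\rho$. Both have diameter at most $\delta$. For $\rho=\rho_0$ we take $e$ and $e^*$ themselves.

Next let $\ell\le\rho\le\ell'$. Every point equivalent to a point of $c$ has $b=\ell$. Lemma 14, with $\sigma=e\,c'e^*$, gives a path $g_\rho$ in $R$ from $x_\rho$ to $y_\rho$. It projects into $r_\rho q(e)\cup r_\rho q(e^*)$. These two sets meet, so $g_\rho$ has diameter at most $2\delta$. For $\rho=\ell'$ we take $g_{\ell'}=e_{\ell'}e^*_{\ell'}$. Note that $g_\ell$ is a loop.

Choose finitely many levels from $\ell$ to $\rho_0$, including $\ell'$, with consecutive differences at most $\delta$. The paths $e_\rho$, $e_\rho^*$ and $g_\rho$ at these levels are the rungs of three ladders whose sides are $c$ and $c'$. They cut $e\,c'e^*c$ into loops in $R$ of diameter at most $6\delta=\epsilon$. ∎

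**Theorem 16.** *Let $P\subseteq Y$ be a carrier of a loop $\beta$ of diameter $d$.*

*(i) The loop $\beta$ is null-homotopic in $P\cap\bar B(z,d)$, for any point $z$ of $\beta$.*

*(ii) For every $p\in Y$, the set $P_p(\beta)$ is also a carrier of $\beta$.*

*Proof.* For (ii), fill the holes in Proposition 15 by geodesic cones. This contracts $\beta$ within distance $\epsilon$ of $P_p(\beta)$.

For (i), we construct maps $f_k:D^2\to Y$ extending $\beta$. Each $f_k$ takes values in $P$ outside finitely many disks. The boundary loop of each such disk has diameter at most $2^{-k}d$ and has $P$ as a carrier. The disk itself is mapped as the geodesic cone from a point $p$ of that loop. Start with the cone $f_0$ from $z$.

To obtain $f_{k+1}$, apply Proposition 15 in each of these disks, with the corresponding point $p$, and cone off the new holes. By convexity, both $f_k$ and $f_{k+1}$ send the disk into $\bar B(p,2^{-k}d)$. Hence the maps $f_k$ converge uniformly and stay in $\bar B(z,d)$. Since $f_k(D^2)$ lies within $2^{-k}d$ of $P$, the limit maps into $P$. ∎

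## Appendix

We prove Theorem 7. After lifting to the universal cover, we may assume that $Y$ is as in Section 4. We show by induction on $n\ge2$ that every map $f:S^n\to Y$ is null-homotopic in its own image $P$.

**Step 1.** *It suffices to extend $f$, for each $\epsilon>0$, to a map into $P$ from an $(n+1)$-ball with finitely many holes, whose boundary spheres have images of diameter at most $\epsilon$.*

Indeed, we can repeat such an extension on each boundary sphere, inside the image of that sphere. The process converges as in the proof of Theorem 16(i).

**Step 2.** *The map $f$ factors through a Peano continuum $Z\subseteq\hat P$ with $\dim Z\le2$ and $\check H^2(Z)=0$.*

Lift $f$ to $\hat f:S^n\to\hat P$ and put $Z=\hat f(S^n)$. This is the inverse limit of its images in the spaces $\tilde V_k$. Each image is a finite union of compact sets that embed in $Y$, so it has dimension at most 2. Its second cohomology vanishes by Lemma 10. Both properties pass to the limit.

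We also note that, by Theorem 16(i), the projection of any loop in $Z$ bounds a disk in $P$ of at most twice its diameter.

**Step 3.** *The map $f$ can be approximated by maps that are null-homotopic in $P$.*

Let $Q$ be the nerve of a fine finite open cover of $Z$, chosen so that $\dim Q\le2$. On a fine triangulation of $S^n$, let $s:S^n\to Q$ be a simplicial approximation to the composite of $\hat f$ with a canonical map $Z\to Q$. In Steps 3 and 4, "small" means bounded by a quantity that tends to zero with the mesh of the cover.

Since $Z$ is a Peano continuum, there is a map $g:Q^{(1)}\to Z$ sending each vertex into the corresponding member of the cover and each edge to a small path. Let $Q^+$ be the union of $Q$ and the cone on $Q^{(1)}$. By Step 2, $q\circ g$ extends to a map $G:Q^+\to P$ under which the simplices of $Q$ have small images.

The complex $Q^+$ is homotopy equivalent to a wedge of 2-spheres. If $n=2$, then $s:S^2\to Q^+$ factors through $Z$ up to homotopy. It is therefore zero on second cohomology, and so null-homotopic. If $n>2$, then $G$ is null-homotopic, since $\pi_2(P)=0$ by the case $n=2$. In either case, $G\circ s$ is null-homotopic in $P$.

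**Step 4.** *The maps $f$ and $G\circ s$ are homotopic in $P$, apart from small holes.*

We construct a map on the cells $\sigma\times[0,1]$, where $\sigma$ is a simplex of $S^n$, by induction on $\dim\sigma$.

For a vertex $v$, use the projection of a small path in $Z$ from $\hat f(v)$ to $gs(v)$. For an edge, the boundary of the cell is the projection of a small loop in $Z$, and Step 2 provides a small filling. For $2\le\dim\sigma<n$, the inductive hypothesis fills the boundary sphere inside its own image. For $\dim\sigma=n$, leave a hole.

Capping off with the null-homotopy of Step 3 gives the extension required in Step 1. ∎
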